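\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Short Menus, Short Fingerprints:\\
A Simple Proof of Near-Optimal Matching\\ under Independent Vertex Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform that assigns requests to resources may see only a few candidates
for each request. Ahmadian, Cohen and Roghani proved that this costs little
when the requests are independent. If every request samples a menu of $k$
resources from the marginals of a benchmark matching, then the menus contain,
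in expectation, a matching of $1-\varepsilon$ times the benchmark's size,
where $k$ depends only on $\varepsilon$. Their proof uses local computation
algorithms and a fixed-point theorem, and their $k$ is doubly exponential.

We give an elementary two-page proof of the same theorem, for the same
instances, benchmarks and menu rules. It also shows that $k$ can be polynomial
in $1/\varepsilon$.

The proof studies a minimum vertex cover of the retained graph. A small
\emph{fingerprint} of requests specifies a denser graph with almost the same
cover. When specified in advance, such a graph contains almost all of the
benchmark, and there are few enough fingerprints for a union bound.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A dispatcher that serves many requests at once seldom sees every feasible
assignment. Each rider reports a few nearby cars, or each job a few suitable
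machines, and the dispatcher optimizes over these reports. The reports are
prepared separately, so no request knows which of its options the others will
need.

\citet{ACR26a} formalized this as \emph{local sparsification}. Every request
learns its own random neighborhood and keeps a \emph{menu} of at most $k$
neighbors, and a maximum matching is computed from the menus. They proved that
little is lost when the fractional matching guiding the menus is well spread.
In a second paper \citep{ACR26b} they removed that hypothesis: for arbitrary
independent requests, a menu size depending only on $\varepsilon$ preserves a
$1-\varepsilon$ fraction of the expected optimum.

Their proof builds a fractional matching inside the menus. It sorts the edges
into three bands by their marginals, with thresholds chosen by pigeonhole. On
the heavy band it caps the degrees, designs a local computation algorithm for
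weighted matching, and tunes the weights by Brouwer's theorem. It then proves a
decorrelation theorem in order to add the light band. This takes seven
appendices and gives
$k=\exp\exp(O(\varepsilon^{-1}\log(1/\varepsilon)))$. The authors name the
improvement of this bound as their main open problem.

\begin{question}[A direct proof]
\label{q:direct}
Does the near-optimality of bounded menus have a short elementary proof, and
can the menu size be polynomial in $1/\varepsilon$?
\end{question}

\paragraph{Our results.}
One argument settles both parts of Question~\ref{q:direct}.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
Under independent vertex arrivals, menus of size
$O(\varepsilon^{-5}\log(1/\varepsilon))$ sampled from any benchmark matching
$M^\star$ retain a graph whose expected maximum-matching size is at least
$(1-\varepsilon)\E[|M^\star|]$.
\end{theorem}

The hypotheses are exactly those of \citet{ACR26b}. The whole proof is in
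Section~\ref{sec:proof}. It assumes only K\H{o}nig's theorem and the
inequalities of Cauchy--Schwarz, Chebyshev and Jensen.
Appendix~\ref{app:exponent}, which the proof does not need, lowers the exponent
from $5$ to $4$ and shows that it cannot go below $2$ for this class of menus.

\paragraph{Related work.}
The split into heavy and light edges comes from stochastic matching with
queries, where each edge of a known graph is present independently with
probability $p$ \citep{BFHR19}. In that model, \citet{BDH20} and \citet{ABGR25}
used local algorithms to make the matching on heavy edges weakly dependent.
\citet{Beh26} recently obtained sparsifiers of degree polynomial in
$1/\varepsilon$ and $1/p$, in general graphs, without local algorithms. He
calibrates a randomly perturbed vertex-weighted matching to prescribed
marginals and bounds its total covariance. His theorem concerns independent
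edges, and its proof keeps the plan of matching heavy edges first and
completing with light ones. For the menu theorem itself, the original proof is
the only earlier one we know.

In technique, the closest work is the analysis of stochastic vertex cover by
\citet{BGP26}, and three of our ingredients appear there. They commit to the
vertices that almost always lie in the minimum cover. They use a few vertices
outside the cover to force many neighbors into it. They also remove the
adaptivity of this choice by concentration and a union bound. Our greedy
selection of the forcing vertices is the graph container algorithm of
\citet{KW82} and \citet{Sap01}; see \citet{Sam15} for a survey. Summing over
index sets while conditioning on the indexed samples is the sample compression
argument of \citet{LW86}. What we add is the padded graph of
Definition~\ref{def:padded}, which lets these tools compare the menus with an
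arbitrary benchmark, and the count of active requests in
Lemma~\ref{lem:active}, which makes the error multiplicative.

\paragraph{Proof ideas.}
By K\H{o}nig's theorem, we must show that a minimum vertex cover of the
retained graph $H$ is large. Suppose we know a set $A$ of resources in the
cover. If a request outside the cover has at least $d$ menu entries outside
$A$, then these entries are in the cover too, and we add them to $A$. Each step
finds $d$ new vertices of the cover, so there are few steps. At the end, the
cover contains $A$ and every request with $d$ or more entries outside $A$. We
may therefore join all of these vertices to the entire opposite side without
enlarging the cover.

If $A$ were fixed in advance, this padded graph would contain almost all of the
benchmark. Indeed, a request that samples $k\gg d$ times and sees fewer than
$d$ resources outside $A$ has seen nearly all of its benchmark mass there. Our
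set $A$ is not fixed, but it is determined by the few requests used in the
steps above, and we take a union bound over them. The benchmark enters only
through linearity of expectation, so its correlations need no control.

\section{Product-arrival model}
\label{sec:model}

We use the definitions of \citet{ACR26b}. Write $\nu(G)$ for the size of a
maximum matching of $G$.

\begin{definition}[Product-arrival instance]
There are $n$ \emph{requests} and a finite set $V$ of \emph{resources}. Request
$i$ has a random \emph{state} $T_i$ from a finite set, and $T_1,\dots,T_n$ are
independent. In state $t$, request $i$ has neighborhood
$\Gamma_i(t)\subseteq V$. The \emph{realized graph} $\mathcal G$ joins each $i$
to $\Gamma_i(T_i)$.
\end{definition}

\begin{definition}[Menu rule]
A \emph{menu rule of size $k$} specifies, for all $i$ and $t$, a distribution
$\mathcal D_{it}$ on subsets of $\Gamma_i(t)$ with at most $k$ elements. Given
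the states, the menus $S_i\sim\mathcal D_{i,T_i}$ are drawn independently. The
\emph{retained graph} $H$ joins each $i$ to $S_i$.
\end{definition}

\paragraph{Benchmarks and derived menus.}
A \emph{benchmark} $M^\star$ is a matching of $\mathcal G$ computed from the
states and from a seed that is independent of the states and menus. Its
conditional marginals and its value are
\[
  z_{itv}:=\Pr[(i,v)\in M^\star\mid T_i=t],
  \qquad Z:=\E[|M^\star|].
\]
Note that $\sum_v z_{itv}\le1$. The menus $S_1,\dots,S_n$ are mutually
independent, and $S_i$ is independent of $M^\star$ given $T_i$.

\begin{definition}[Benchmark-derived menu rule]
A menu rule of size $k$ is \emph{derived from $M^\star$} if the following hold
for all $i$ and $t$, with $S\sim\mathcal D_{it}$.
\begin{itemize}
\item[(D1)] $\Pr[v\notin S]\le e^{-kz_{itv}}$ for all $v\in\Gamma_i(t)$.
\item[(D2)] $\Cov(\mathbf 1\{v\in S\},\mathbf 1\{w\in S\})\le0$ for all
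distinct $v,w\in\Gamma_i(t)$.
\end{itemize}
\end{definition}

One example is the \emph{simulation rule}: request $i$ runs the benchmark on
$k$ independent draws of the instance conditioned on its own state, and keeps
the partners it receives. VarOpt sampling from the marginals is another
\citep{ACR26b}.

\section{Universal sparsification theorem and its proof}
\label{sec:proof}

\begin{theorem}[Universal sparsification with polynomial menus]
\label{thm:main}
Let $0<\varepsilon\le1$, put $\eta:=\varepsilon/9$, and let
$k\ge15\eta^{-5}\ln(1/\eta)$. For any product-arrival instance, any benchmark
$M^\star$, and any menu rule of size $k$ derived from $M^\star$,
\[
  \E[\nu(H)]\ge(1-\varepsilon)\,\E[|M^\star|].
\]
\end{theorem}

The statement covers every larger $k$, so it contains the main theorem of
\citet{ACR26b}. If $M^\star$ is always a maximum matching, it gives
$\E[\nu(H)]\ge(1-\varepsilon)\E[\nu(\mathcal G)]$.

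Set $d:=5\eta^{-3}\ln(1/\eta)$. Until Section~\ref{sec:finish} we use only that
\begin{equation}
\label{eq:parameters}
  3/d\le\eta^2
  \qquad\text{and}\qquad
  3d/k\le\eta^2 .
\end{equation}
For each outcome of $H$, fix a minimum vertex cover $C$. By K\H{o}nig's theorem
$|C|=\nu(H)$, so the quantity we must bound from below is
\[
  W:=\E[\nu(H)]=\E[|C|].
\]

\subsection{Few requests are active}

The number of requests may be far larger than $W$. To keep $n$ out of the error
terms, we set aside the deterministic set of resources
\[
  B:=\{v\in V:\Pr[v\notin C]<\eta\}.
\]
Call request $i$ \emph{active} if $S_i\not\subseteq B$. Let $q_i$ be the
probability of this event, and let $m:=\sum_iq_i$.

\begin{lemma}[Active requests]
\label{lem:active}
$\E[|C\cup B|]\le W/(1-\eta)$ and $m\le2W/\eta$.
\end{lemma}

\begin{proof}
The first bound follows from $\E[|B\setminus C|]\le\eta|B|$ and
$(1-\eta)|B|\le\E[|B\cap C|]\le W$.

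For the second, order $V$ and let each active request $i$ point to the first
element of $S_i\setminus B$. For $v\notin B$, let $D_v$ be the number of
requests pointing to $v$, and let $a_v:=\E[D_v]$. Then $\sum_{v\notin B}a_v=m$.
Since $D_v$ is a sum of independent indicators, $\Var(D_v)\le a_v$. Put
$U_v:=\mathbf 1\{v\notin C\}$ and $u_v:=\E[U_v]\ge\eta$. Cauchy--Schwarz
applied to $\Cov(D_v,U_v)$ gives
\[
  \E[D_vU_v]\ \ge\ a_vu_v-\sqrt{a_vu_v(1-u_v)}
  \ \ge\ \tfrac12a_vu_v-\tfrac12(1-u_v).
\]
A request that points to a resource outside $C$ must itself be in $C$. Hence
$|C|\ge\sum_{v\notin B}(D_vU_v+1-U_v)$, and taking expectations yields
$W\ge\frac12\sum_{v\notin B}a_vu_v\ge\eta m/2$.
\end{proof}

\subsection{A fingerprint for the cover}

\begin{definition}[Padded graph]
\label{def:padded}
Let $A\subseteq V$. Request $i$ is \emph{wide for $A$} if
$|S_i\setminus A|\ge d$. The \emph{padded graph} $H^A$ joins each wide request
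to all of $V$, and each other request $i$ to $A\cup S_i$.
\end{definition}

The padded graph is used only in the analysis and need not be a subgraph of
$\mathcal G$. For a set $F$ of requests, write
$A_F:=B\cup\bigcup_{i\in F}S_i$.

\begin{lemma}[Fingerprint]
\label{lem:fingerprint}
In every outcome there is a set $F$ of active requests such that
\[
  d\,|F|\le|C\cup B|
  \qquad\text{and}\qquad
  \nu(H^{A_F})\le|C\cup B|.
\]
\end{lemma}

\begin{proof}
Start with $F=\varnothing$. While some request $i\notin C$ is wide for $A_F$,
add it to $F$. Such a request is active, and $S_i\subseteq C$ because $C$
covers $H$. So $A_F$ stays inside $C\cup B$ and gains at least $d$ elements in
each step, which proves the first bound. When the process stops, every wide
request is in $C$. Each edge of $H^{A_F}$ is an edge of $H$, or meets $A_F$, or
meets a wide request. Thus $C\cup B$ covers $H^{A_F}$, which proves the second
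bound.
\end{proof}

\subsection{Padding by a fixed set}

The next lemma is the only one that involves the benchmark or conditions (D1)
and (D2).

\begin{lemma}[Benchmark recovery]
\label{lem:mean}
For every fixed $A$ with $B\subseteq A\subseteq V$, we have
$\E[\nu(H^A)]\ge Z-\eta^2m$.
\end{lemma}

\begin{proof}
We show that the expected number of edges of $M^\star$ missing from $H^A$ is at
most $\eta^2m$. Fix a request $i$ and condition throughout on $T_i=t$. Write
\[
  z_v:=z_{itv},\qquad \pi_v:=\Pr[v\in S_i],\qquad
  N:=|S_i\setminus A|,\qquad \mu:=\E[N]=\sum_{v\notin A}\pi_v .
\]
Since $S_i$ and $M^\star$ are now independent, the probability that $M^\star$
has an edge at $i$ that is missing from $H^A$ equals
\[
  \ell:=\sum_{v\notin A}z_v\Pr[v\notin S_i,\ N<d].
\]
We claim that $\ell\le\eta^2\Pr[N>0]$. By (D2), $\Var(N)\le\mu$. The
Cauchy--Schwarz bound $\mu^2\le\E[N^2]\Pr[N>0]$ then gives
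$\Pr[N>0]\ge\mu/(1+\mu)$.

\emph{Case $\mu\le2d$.} By (D1),
$(1-\pi_v)(1+kz_v)\le(1-\pi_v)e^{kz_v}\le1$, that is,
$z_v(1-\pi_v)\le\pi_v/k$. Therefore
\[
  \ell\le\frac\mu k\le\frac{1+\mu}{k}\Pr[N>0]\le\frac{3d}{k}\Pr[N>0].
\]

\emph{Case $\mu>2d$.} Here $\Pr[N>0]\ge2/3$. By $\sum_vz_v\le1$ and Chebyshev's
inequality,
\[
  \ell\le\Pr[N<\mu/2]\le\frac4\mu\le\frac2d\le\frac3d\Pr[N>0].
\]

In both cases the claim follows from \eqref{eq:parameters}. If $N>0$ then $i$
is active, because $A\supseteq B$. Averaging the claim over $t$ and summing
over $i$ completes the proof.
\end{proof}

We also need a standard Bernstein-type bound for bounded differences
\citep[see][]{McD98}. We include its proof.

\begin{lemma}[Lower tail]
\label{lem:tail}
Fix $A$ with $B\subseteq A\subseteq V$, and let $f:=\nu(H^A)$. For
$0\le\lambda\le1$,
\[
  \E[e^{-\lambda f}]\le\exp(-\lambda\E[f]+\lambda^2m).
\]
\end{lemma}

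\begin{proof}
The neighborhood of $i$ in $H^A$ is determined by $X_i:=S_i\setminus B$. So $f$
is a function of the independent sets $X_1,\dots,X_n$, and changing one of them
changes $f$ by at most $1$. Condition on $X_1,\dots,X_{i-1}$, and let $g(x)$ be
the mean of $f$ over $X_{i+1},\dots,X_n$ when $X_i$ is set to $x$. The
increment $\Delta_i:=g(X_i)-\E[g(X_i)]$ has mean zero, satisfies
$|\Delta_i|\le1$, and has variance at most
$\E[(g(X_i)-g(\varnothing))^2]\le q_i$. As $e^y\le1+y+y^2$ for $|y|\le1$,
\[
  \E[e^{-\lambda\Delta_i}\mid X_1,\dots,X_{i-1}]
  \le1+\lambda^2q_i\le e^{\lambda^2q_i}.
\]
Apply this for $i=n,\dots,1$ to $f-\E[f]=\sum_i\Delta_i$.
\end{proof}

\subsection{Summing over fingerprints and completing the proof}
\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda:=\eta^2$. We take the union bound in exponential form. Define
$\Phi:=\sum_{F\subseteq[n]}\Phi_F$, where
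\[
  \Phi_F:=\mathbf 1\{\text{all requests in $F$ are active}\}\,
  \exp\bigl(-\lambda\nu(H^{A_F})-\lambda\eta d\,|F|\bigr).
\]
By Lemma~\ref{lem:fingerprint}, in every outcome some term is at least
$\exp(-\lambda(1+\eta)|C\cup B|)$. Jensen's inequality gives
\begin{equation}
\label{eq:lower}
  \E[\Phi]\ge\exp\bigl(-\lambda(1+\eta)\,\E[|C\cup B|]\bigr).
\end{equation}

For an upper bound, fix $F\subseteq[n]$. Form $\widetilde H$ from $H$ by
drawing fresh states and menus for the requests in $F$. Only $|F|$
neighborhoods change, so $\nu(H^A)\ge\nu(\widetilde H^A)-|F|$ for all $A$. Now
condition on the original menus $(S_i)_{i\in F}$. This fixes the indicator in
$\Phi_F$ and the set $A_F$, while $\widetilde H$ still has the unconditional
distribution of $H$. Lemmas~\ref{lem:mean} and~\ref{lem:tail} therefore bound
the conditional mean of $\exp(-\lambda\nu(\widetilde H^{A_F}))$ by
$\exp(-\lambda Z+2\lambda^2m)$. Removing the conditioning,
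\[
  \E[\Phi_F]\le\exp(-\lambda Z+2\lambda^2m)
  \prod_{i\in F}\bigl(q_i\,e^{\lambda-\lambda\eta d}\bigr).
\]
Our choice of $d$ gives
$e^{\lambda-\lambda\eta d}=e^{\eta^2}\eta^5\le\eta^4=\lambda^2$. Summing over
$F$,
\begin{equation}
\label{eq:upper}
  \E[\Phi]\le\exp(-\lambda Z+2\lambda^2m)\prod_{i=1}^n(1+\lambda^2q_i)
  \le\exp(-\lambda Z+3\lambda^2m).
\end{equation}
Compare \eqref{eq:lower} with \eqref{eq:upper}, and use Lemma~\ref{lem:active}
and $\eta\le1/9$:
\[
  Z\le(1+\eta)\,\E[|C\cup B|]+3\eta^2m
  \le\Bigl(\frac{1+\eta}{1-\eta}+6\eta\Bigr)W
  \le(1+9\eta)W.
\]
Hence $W\ge Z/(1+\varepsilon)\ge(1-\varepsilon)Z$.
\end{proof}

\section{Conclusion}

The near-optimality of bounded menus follows from a greedy encoding of the
minimum vertex cover and elementary moment estimates, with a menu size
polynomial in $1/\varepsilon$.

The exact rate is still open. For a guarantee that covers all derived rules,
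Appendix~\ref{app:exponent} places the required size between
$\Omega(\varepsilon^{-2})$ and $O(\varepsilon^{-4}\log(1/\varepsilon))$.
\citet{ACR26b} conjecture that the best rule needs only size
$O(1/\varepsilon)$. We neither prove nor refute this, but
Proposition~\ref{prop:lower} shows that a proof would have to use more than
(D1) and (D2).

\section*{AI use statement}
The proofs and text of this paper were produced by Claude, an AI system made by
Anthropic.

\appendix
\section{The exponent of the menu size}
\label{app:exponent}

Neither result below is used in the proof of Theorem~\ref{thm:main}.

\paragraph{A smaller upper bound.}
We can save a factor $1/\varepsilon$ by replacing Lemma~\ref{lem:tail} with the
inequality for self-bounding functions \citep[Theorem~6.12]{BLM13}. It states
the following. Let $f\ge0$ be a function of independent variables. Suppose that
there are functions $f_i$, with $f_i$ not depending on the $i$th variable, such
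that $0\le f-f_i\le1$ and $\sum_i(f-f_i)\le f$. Then
$\E[e^{sf}]\le\exp((e^s-1)\E[f])$ for all real $s$.

\begin{proposition}[Exponent four]
Theorem~\ref{thm:main} holds for all $k\ge12\eta^{-4}\ln(1/\eta)$.
\end{proposition}

\begin{proof}
Take $d:=4\eta^{-2}\ln(1/\eta)$ and $\lambda:=\eta$. Then \eqref{eq:parameters}
holds, and so do Lemmas~\ref{lem:active}--\ref{lem:mean} and \eqref{eq:lower}.
For fixed $A\supseteq B$, let $f:=\nu(H^A)$ and let $f_i$ be the
maximum-matching size after deleting request $i$. The difference $f-f_i$ is $0$
or $1$, and it is $0$ for every request missed by a given maximum matching. So
the inequality above applies, and with Lemma~\ref{lem:mean} it gives
\[
  \E[e^{-\eta f}]\le\exp\bigl(-(1-e^{-\eta})(Z-\eta^2m)\bigr)
  \le\exp\bigl(-\eta(1-\eta/2)Z+\eta^3m\bigr).
\]
Now $e^{\lambda-\lambda\eta d}=e^\eta\eta^4\le\eta^3$. The derivation of
\eqref{eq:upper} therefore yields
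$\E[\Phi]\le\exp(-\eta(1-\eta/2)Z+2\eta^3m)$. By \eqref{eq:lower} and
Lemma~\ref{lem:active}, $(1-\eta/2)Z\le(1+7\eta)W$, and hence
$W\ge(1-9\eta)Z$.
\end{proof}

\paragraph{A lower bound for derived menus.}
The next instance is a variant of the hub family with contested private
resources in the experiments of \citet{ACR26b}.

\begin{proposition}[Exponent at least two]
\label{prop:lower}
For every $k\ge1$ there are an instance and a maximum-matching benchmark for
which the simulation rule of size $k$ satisfies
\[
  \E[\nu(H)]\le\Bigl(1-\frac1{6\sqrt k}\Bigr)\E[\nu(\mathcal G)].
\]
\end{proposition}

\begin{proof}
Let $\delta:=1/(2\sqrt k)$. There are $h$ private resources and $h$ shared
resources. Each of $h$ \emph{hubs} is a request with a single state, adjacent
to its own private resource and to all shared ones. Every resource also has a
\emph{dedicated} request, which is either adjacent to that resource alone or
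isolated. In the first case we call the resource \emph{claimed}. This has
probability $\delta$ for a private resource and $1-\delta$ for a shared one. A
hub is \emph{displaced} if its private resource is claimed. Let $X$ be the
number of displaced hubs and $Y$ the number of unclaimed shared resources.

The benchmark gives each claimed resource to its dedicated request and each
unclaimed private resource to its hub. It adds a uniformly random maximum
matching between displaced hubs and unclaimed shared resources. Its size is
$\min\{2h,\,2h+X-Y\}$. These two numbers count the resources and the
non-isolated requests, so the benchmark is a maximum matching. As $X-Y$ has
mean zero and variance at most $h$, we get
$\E[\nu(\mathcal G)]\ge2h-\sqrt h$.

By symmetry, the benchmark matches a given hub to a given shared resource with
probability at most $\delta/h$. That edge is therefore retained with
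probability at most $k\delta/h$, independently of the states. So the expected
number of retained edges between displaced hubs and unclaimed shared resources
is at most $k\delta^3h$. Every other edge meets a claimed resource or a hub
that is not displaced, and there are $2h-Y$ such vertices. Hence
\[
  \E[\nu(H)]\le2h-\delta h+k\delta^3h
  =2h\Bigl(1-\frac3{16\sqrt k}\Bigr).
\]
Since $3/16>1/6$, the claim follows for large $h$.
\end{proof}

\end{document}
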